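\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf A short proof of the sharp threshold theorem for ignition
equations with oscillating initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giletti and Hamel proved that, for an ignition type reaction-diffusion
equation with asymptotically periodic initial data, a critical size of the
period separates spreading at a finite speed from uniform convergence to~$1$.
We give a shorter and more elementary proof of their theorem. The periodic
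problem is treated through the mean value of its solution, and the spreading
speed comes from one explicit deformation of a single traveling front. The
proof uses no parabolic compactness argument and no earlier spreading theorem.
\end{abstract}

\section{Introduction}

This note is concerned with the behavior as $t\to+\infty$ of the solution of
\begin{equation}\label{RD}
\left\{\begin{array}{l}
\partial_t u=\Delta u+f(u),\quad t>0,\ x\in\R^N,\\[3pt]
u(0,\cdot)=u_0\in L^\infty(\R^N,[0,1]).
\end{array}\right.
\end{equation}
The reaction term $f:[0,1]\to\R$ has a Lipschitz constant $M$ and, for some
$0<\theta<\theta+\rho<1$,
\begin{equation}\label{hypf}
f=0\ \hbox{ in }[0,\theta]\cup\{1\},\qquad f>0\ \hbox{ in }(\theta,1),\qquad
f\hbox{ is nondecreasing in }[0,\theta+\rho].
\end{equation}
In particular $0\le f\le M$. The solution takes its values in $[0,1]$, is
classical for $t>0$, and satisfies Duhamel's formula. These facts, and the
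comparison principle for bounded sub- and supersolutions, are used freely.

Propagation speeds for \eqref{RD} are expressed in terms of traveling fronts.
For each $\alpha\in[0,\theta)$, there is exactly one number $c^*=c^*(\alpha)$
for which the problem
\begin{equation}\label{front}
U''+c^*U'+f(U)=0\ \hbox{ in }\R,\qquad U(-\infty)=1>U>U(+\infty)=\alpha
\end{equation}
has a solution; moreover $c^*>0$, $U'<0$ and $U'(\pm\infty)=0$,
see~\cite{AW,BNS}. This fact defines $c^*(\alpha)$, and it is the only result
on propagation that the proof below takes from the literature.

Aronson and Weinberger~\cite{AW} showed that large enough localized data
spread with the speed of the front. Sharp transitions between extinction and
propagation, along ordered families of data, were found
in~\cite{DM,MZ,Z}. Hamel and Sire~\cite{HS} determined the speed for
front-like data which are asymptotically periodic and stay below $\theta$ at
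infinity. Giletti and Hamel~\cite{GH} then allowed the data to oscillate
across~$\theta$. To describe their setting, let $\T=\R^N/\Z^N$, write
$\overline g=\int_\T g$, and fix $v_0\in L^\infty(\T,[0,1])$ with
\begin{equation}\label{osc}
\operatorname{ess\,inf}v_0<\theta<\operatorname{ess\,sup}v_0 .
\end{equation}
For $L\in(0,+\infty)^N$, put $x/L=(x_1/L_1,\dots,x_N/L_N)$ and
$\xi_L=L/\|L\|$, where $\|\cdot\|$ is the Euclidean norm. Thus $\xi_L$ lies in
the set $S^{N-1}_+$ of unit vectors with positive coordinates.

\begin{assumption}\label{A1}
As $t\to+\infty$, $u(t,\cdot)$ tends to $1$ uniformly on compact sets.
\end{assumption}

\begin{assumption}\label{A2}
For some $L\in(0,+\infty)^N$, one has $u_0(x)-v_0(x/L)\to0$ as
$\|x\|\to+\infty$.
\end{assumption}

\begin{definition}\label{def}
The solution $u$ spreads from $\alpha$ to $1$ with speed $c^*>0$ if, as
$t\to+\infty$,
$$\sup_{\|x\|\le ct}|u(t,x)-1|\to0\ \hbox{ for }0\le c<c^*,\qquad
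\sup_{\|x\|\ge ct}|u(t,x)-\alpha|\to0\ \hbox{ for }c>c^*.$$
\end{definition}

The result to be proved is the main theorem of~\cite{GH} (Theorem~1.5 in the
arXiv version).

\begin{theorem}[Giletti and Hamel]\label{main}
Suppose that \eqref{hypf}, \eqref{osc} and Assumptions~\ref{A1} and~\ref{A2}
hold.

{\rm(a)} If $\overline{v_0}\ge\theta$, then $u(t,\cdot)\to1$ uniformly in
$\R^N$ as $t\to+\infty$.

{\rm(b)} If $\overline{v_0}<\theta$, there are a continuous function
$L^*:S^{N-1}_+\to(0,+\infty)$ with $\inf L^*>0$ and, for each
$\xi\in S^{N-1}_+$, a continuous and strictly increasing function
$$(0,L^*(\xi)]\ni\lambda\mapsto\theta_{\xi,\lambda}\in(\overline{v_0},\theta],
\qquad\hbox{with}\quad\theta_{\xi,L^*(\xi)}=\theta,\quad
\lim_{\lambda\to0^+}\theta_{\xi,\lambda}=\overline{v_0}>0,$$
which depend only on $f$ and $v_0$ and have the following properties:
\begin{itemize}
\item[$(i)$] if $\|L\|<L^*(\xi_L)$, then $u$ spreads from
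$\alpha=\theta_{\xi_L,\|L\|}\in(\overline{v_0},\theta)$ to $1$ with speed
$c^*(\alpha)$;
\item[$(ii)$] if $\|L\|>L^*(\xi_L)$, then $u(t,\cdot)\to1$ uniformly in $\R^N$
as $t\to+\infty$.
\end{itemize}
\end{theorem}

The standing hypotheses of~\cite{GH} also include the $C^1$ regularity of $f$
near $\theta^+$ and $1^-$, and $f'(1)<0$; these play no role here. That paper
contains two further theorems under exponential decay assumptions, on the case
$\|L\|=L^*(\xi_L)$ and on front-like data, which are not the subject of this
note.

Several ideas are kept from~\cite{GH}: the reduction to periodic data
(Lemma~\ref{far}, see also~\cite{HS}), the scaling~\eqref{scaled}, the role of
the monotonicity of $f$ near $\theta$, and the use of open sets of periods.
The simplification comes from two changes.

First, we follow the mean of the periodic solution, which is nondecreasing in
time. Convergence to a constant is then a single estimate, \eqref{conv}.
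In~\cite{GH} it is obtained from the regularity of a Lyapunov function,
compactness, a classification of steady states and a proof that the limit is
unique. The mean also gives the periodic case of~(a) at once, and it reduces
the sharpness of the threshold to a scalar differential inequality, in place
of the strong maximum principle.

Second, the proof in~\cite{GH} calls on the spreading theorems of~\cite{AW}
for the finiteness of $L^*$, for the uniform convergence to $1$ and for both
bounds on the speed. It also needs the continuity of
$\alpha\mapsto c^*(\alpha)$. None of these results is used here. We add a
linear function to the phase plane trajectory of the front~\eqref{front}.
Depending on the sign of its slope, this gives a supersolution or a
subsolution, whose end states are displaced just as the comparison with $u$
requires. Phase plane comparisons are classical~\cite{AW}, and testing a speed
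with a trial trajectory goes back to Hadeler and Rothe~\cite{HR}; the point
here is the explicit choice~\eqref{q}. The finiteness of $L^*$ is an easy
periodic instance of the known principle that negative energy forces ignition,
see~\cite{MZ} and the references therein.

\paragraph{Outline.} Section~\ref{sec2} deals with periodic data and
constructs $L^*$ and $\theta_{\xi,\lambda}$. Section~\ref{sec3} introduces the
deformed fronts and completes the proof of Theorem~\ref{main}.

\section{The periodic problem}\label{sec2}

For $L\in(0,+\infty)^N$, set $\Delta_L=\sum_iL_i^{-2}\partial_{y_i}^2$ and let
$v_L(t,y)$ be the solution of
$$\partial_tv_L=\Delta_Lv_L+f(v_L)\ \hbox{ in }(0,+\infty)\times\T,
\qquad v_L(0)=v_0 .$$
Then $v_L(t,x/L)$ is the solution of \eqref{RD} with datum $v_0(x/L)$.

\begin{theorem}\label{per}
As $t\to+\infty$, $v_L(t)$ converges uniformly to a constant
$\Theta(L)\in[0,\theta]\cup\{1\}$, and:
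\begin{itemize}
\item[$(i)$] $\Theta(L)>\overline{v_0}$;
\item[$(ii)$] if $k>1$ and $\Theta(kL)\le\theta$, then $\Theta(L)<\Theta(kL)$;
\item[$(iii)$] for each $L$, $\Theta(kL)=1$ when $k$ is large enough;
\item[$(iv)$] if $\overline{v_0}<\theta$, then $\Theta(L)\to\overline{v_0}$ as
$\|L\|\to0$;
\item[$(v)$] for $0<a\le\theta$, the sets $\{\Theta>a\}$ and $\{\Theta<a\}$
are open in $(0,+\infty)^N$.
\end{itemize}
\end{theorem}

\begin{proof}
The heat semigroup $P^L_t=e^{t\Delta_L}$ is given by
\begin{equation}\label{gauss}
P^L_tg(y)=\int_{\R^N}G_L(\zeta)\,g(y-\sqrt t\,\zeta)\,d\zeta,\qquad
G_L(\zeta)=\prod_{i=1}^N\frac{L_i}{\sqrt{4\pi}}\,e^{-L_i^2\zeta_i^2/4}.
\end{equation}
It multiplies the Fourier coefficient of index $n\in\Z^N$ by
$\exp(-4\pi^2t\|n/L\|^2)$. Hence, for $g\ge0$,
\begin{equation}\label{fourier}
\|P^L_tg-\overline g\|_\infty\le\sigma\Big(\frac t{\|L\|^2}\Big)\,\overline g,
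\qquad\hbox{where }\ \sigma(s)=\sum_{n\ne0}e^{-4\pi^2\|n\|^2s}
\end{equation}
is finite for $s>0$ and decreases to $0$ as $s\to+\infty$. Duhamel's formula
reads
\begin{equation}\label{duhamel}
v_L(t)=P^L_{t-s}v_L(s)+\int_s^tP^L_{t-r}f(v_L(r))\,dr,\qquad0\le s<t.
\end{equation}

\smallskip
{\it Step 1: convergence, and proof of $(i)$.} The mean
$$m(t):=\overline{v_L(t)}=\overline{v_0}+\int_0^t\overline{f(v_L(r))}\,dr$$
is nondecreasing and at most $1$. Call $\Theta(L)$ its limit. For $t>2\tau>0$,
take $s=t/2$ in \eqref{duhamel} and cut the integral at $r=t-\tau$. Using
$0\le f\le M$ on $[t-\tau,t]$, and \eqref{fourier} for the other two terms,
we get
\begin{equation}\label{conv}
\|v_L(t)-m(t/2)\|_\infty\le\sigma\Big(\frac t{2\|L\|^2}\Big)
+\Big(1+\sigma\Big(\frac\tau{\|L\|^2}\Big)\Big)\big(\Theta(L)-m(t/2)\big)+M\tau.
\end{equation}
Letting $t\to+\infty$ and then $\tau\to0$ shows that $v_L(t)\to\Theta(L)$
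uniformly. Hence $m'(t)\to f(\Theta(L))$. Since $m$ is bounded, this limit is
$0$, that is, $\Theta(L)\in[0,\theta]\cup\{1\}$.

We have $P^L_tv_0\to v_0$ in $L^1(\T)$ as $t\to0$, and $P^L_tv_0<1$ for $t>0$
because $G_L>0$ and $v_0\not\equiv1$. By \eqref{osc}, there is therefore
$t_0>0$ such that the smooth function $\varphi=P^L_{t_0}v_0$ satisfies
\begin{equation}\label{phi}
\theta<\max\varphi<1.
\end{equation}
If $\Theta(L)$ were equal to $\overline{v_0}$, then $f(v_L)$ would vanish for
all $t>0$. This would give $v_L(t_0)=\varphi$ and $f(\varphi)\equiv0$,
contrary to \eqref{phi}. Thus $(i)$ holds.

\smallskip
{\it Step 2: proof of $(ii)$.} For $k>1$, the function $w(t)=v_{kL}(k^2t)$
tends to $\Theta(kL)$ and solves
\begin{equation}\label{scaled}
\partial_tw=\Delta_Lw+k^2f(w)
\end{equation}
with $w(0)=v_0$. As $f\ge0$, we have $w\ge v_L$. The mean $d(t)$ of
$w(t)-v_L(t)$ then satisfies
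\begin{equation}\label{d}
d'=k^2\,\overline{f(w)-f(v_L)}+(k^2-1)\,m'\ \ge\ -k^2Md+(k^2-1)\,m'.
\end{equation}
So $e^{k^2Mt}d(t)\ge(k^2-1)(m(t)-\overline{v_0})$, and $d(t)>0$ for large $t$
by $(i)$. If $\Theta(kL)\le\theta$, then $v_L\le w\le\theta+\rho$ for large
$t$, and the equality in \eqref{d} together with \eqref{hypf} gives $d'\ge0$
for large $t$. The limit $\Theta(kL)-\Theta(L)$ of $d$ is therefore positive.

\smallskip
{\it Step 3: proof of $(iii)$.} Let $z$ solve \eqref{scaled} with
$z(0)=\varphi$. Since $w(t_0)\ge P^L_{t_0}v_0=\varphi$, we have
$w(t_0+t)\ge z(t)$ for $t\ge0$. Put
$$F(s)=\int_0^sf,\qquad
E(t)=\int_\T\Big(\frac12\sum_iL_i^{-2}\big(\partial_{y_i}z(t)\big)^2
-k^2F(z(t))\Big),$$
so that $E'=-\int_\T(\partial_tz)^2\le0$. The function $\varphi$ does not
depend on $k$, and $\int_\T F(\varphi)>0$ by \eqref{phi}. Hence $E(0)<0$ for
large $k$. For such $k$, as $F$ is nondecreasing,
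$$k^2\int_\T F(w(t_0+t))\ge-E(t)\ge-E(0)>0\quad\hbox{for all }t\ge0.$$
In the limit $F(\Theta(kL))>0$. So $\Theta(kL)>\theta$, which means that
$\Theta(kL)=1$.

\smallskip
{\it Step 4: proof of $(iv)$ and $(v)$.} Comparison with constants gives, for
every $t>0$,
\begin{equation}\label{trap}
\Theta(L)\ge\min v_L(t),\qquad\hbox{and}\qquad
\Theta(L)\le\max v_L(t)\ \hbox{ if }\max v_L(t)\le\theta.
\end{equation}
By \eqref{fourier} and \eqref{duhamel} with $s=0$ and $t=\|L\|$,
$$\max v_L(\|L\|)\le\overline{v_0}+\sigma(1/\|L\|)+M\|L\|.$$
With \eqref{trap} and $(i)$, this proves $(iv)$.

By \eqref{trap} and Step~1, for $0<a\le\theta$,
$$\{\Theta>a\}=\bigcup_{t>0}\{L:\min v_L(t)>a\},\qquad
\{\Theta<a\}=\bigcup_{t>0}\{L:\max v_L(t)<a\}.$$
It is thus enough to check that $D(t)=\|v_L(t)-v_{L'}(t)\|_\infty$ tends to
$0$ as $L'\to L$, for each $t>0$. Let $\omega=\|G_L-G_{L'}\|_{L^1(\R^N)}$,
which tends to $0$. By \eqref{gauss},
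$\|P^L_tg-P^{L'}_tg\|_\infty\le\omega\|g\|_\infty$ for all $t>0$. So
\eqref{duhamel} yields $D(t)\le\omega+M\int_0^t(\omega+D(r))\,dr$, and
$D(t)\le2\omega e^{Mt}$ by Gronwall's lemma.
\end{proof}

\begin{corollary}\label{threshold}
Let $\overline{v_0}<\theta$ and put $\theta_{\xi,\lambda}=\Theta(\lambda\xi)$.
For each $\xi\in S^{N-1}_+$ there is $L^*(\xi)\in(0,+\infty)$ such that
\begin{equation}\label{tri}
\theta_{\xi,\lambda}<\theta\ \hbox{ if }\lambda<L^*(\xi),\qquad
\theta_{\xi,L^*(\xi)}=\theta,\qquad
\theta_{\xi,\lambda}=1\ \hbox{ if }\lambda>L^*(\xi).
\end{equation}
The map $\lambda\mapsto\theta_{\xi,\lambda}$ is an increasing homeomorphism
from $(0,L^*(\xi)]$ onto $(\overline{v_0},\theta]$, the function $L^*$ is
continuous, and $\inf L^*>0$.
\end{corollary}

\begin{proof}
Fix $\xi$ and let $a\in(\overline{v_0},\theta]$. By $(iii)$--$(v)$, the
disjoint sets $\{\lambda:\theta_{\xi,\lambda}<a\}$ and
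$\{\lambda:\theta_{\xi,\lambda}>a\}$ are nonempty and open. They cannot cover
$(0,+\infty)$, so the value $a$ is attained. Let $L^*(\xi)$ be a point where
the value $\theta$ is attained. Then $(ii)$ gives \eqref{tri}, and also the
strict monotonicity in $(0,L^*(\xi)]$. In view of $(i)$, we have an increasing
bijection between the intervals $(0,L^*(\xi)]$ and $(\overline{v_0},\theta]$,
and such a map is a homeomorphism.

By \eqref{tri} and $(v)$, the sets
$\{L^*>\lambda\}=\{\xi:\Theta(\lambda\xi)<\theta\}$ and
$\{L^*<\lambda\}=\{\xi:\Theta(\lambda\xi)>\theta\}$ are open for every
$\lambda>0$, so $L^*$ is continuous. Lastly, $(iv)$ shows that
$\Theta(L)<\theta$ whenever $\|L\|$ is small, whence $\inf L^*>0$.
\end{proof}

\section{Spreading properties}\label{sec3}

\subsection{The invaded state and the deformed fronts}

The first lemma identifies $\Theta(L)$ as the state of $u$ far from the origin.

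\begin{lemma}\label{far}
Let Assumption~\ref{A2} hold and put $\alpha=\Theta(L)$. For every $\e>0$
there are $T,R>0$ such that
\begin{equation}\label{tail}
|u(T,x)-\alpha|\le\e\quad\hbox{for }\|x\|\ge R.
\end{equation}
Furthermore,
\begin{equation}\label{floor}
\liminf_{t\to+\infty}\ \inf_{\R^N}u(t,\cdot)\ge\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Choose $T>0$ with $\|v_L(T)-\alpha\|_\infty\le\e/2$, and let
$h(x)=|u_0(x)-v_0(x/L)|$. By comparison,
$|u(T,x)-v_L(T,x/L)|\le e^{MT}(e^{T\Delta}h)(x)$. The right-hand side tends to
$0$ as $\|x\|\to+\infty$ by dominated convergence, which gives \eqref{tail}.
Next, let $B_R$ be the ball of radius $R$ centered at $0$. Since $f\ge0$,
$$u(T+t,\cdot)\ge e^{t\Delta}u(T,\cdot)\ge\alpha-\e-(4\pi t)^{-N/2}|B_R|.$$
Let $t\to+\infty$ and then $\e\to0$ to obtain \eqref{floor}.
\end{proof}

The second lemma produces both barriers from the front \eqref{front}. From now
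on, $f$ is extended by $0$ to $(-\infty,0)$.

\begin{lemma}\label{tilt}
Let $\alpha\in[0,\theta)$, $c^*=c^*(\alpha)$ and, for $c>0$,
$$\beta_c=\theta-\frac{c^*}{c}\,(\theta-\alpha).$$
\begin{itemize}
\item[$(i)$] If $c>c^*$, there is a decreasing function
$\Phi\in C([0,+\infty))\cap C^2((0,+\infty))$ with
$$\Phi''+c\,\Phi'+f(\Phi)\le0,\qquad\Phi(0)=1,\qquad
\Phi(+\infty)=\beta_c>\alpha.$$
\item[$(ii)$] If $0<c<c^*$, there is a decreasing function $\Phi\in C^2(\R)$
with
$$\Phi''+c\,\Phi'+f(\Phi)\ge0,\qquad\Phi(-\infty)=:\gamma_c<1,\qquad
\Phi(+\infty)=\beta_c<\alpha,$$
and $\gamma_c\to1$ as $c\uparrow c^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $p\in C^1((\alpha,1))$ by $p(U)=-U'$. This function is positive, tends
to $0$ at $\alpha$ and at $1$, and satisfies $p'=c^*-f/p$ by \eqref{front}. In
particular $p(\theta)=c^*(\theta-\alpha)=c\,(\theta-\beta_c)$ and
$p'(\theta)=c^*$. Therefore the function
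\begin{equation}\label{q}
q(s)=\left\{\begin{array}{ll}
c\,(s-\beta_c)&\hbox{if }s\le\theta,\\[3pt]
p(s)+(c-c^*)(s-\theta)&\hbox{if }\theta\le s<1
\end{array}\right.
\end{equation}
is of class $C^1$, and $q'=c-f/p$ in $[\theta,1)$. Let $(\beta_c,\gamma_c)$ be
the largest interval containing $\theta$ in which $q>0$. Let $\Phi$ be the
maximal solution, with values in this interval, of
$$\Phi'=-q(\Phi),\qquad\Phi(0)=\theta.$$
It is decreasing and of class $C^2$, and $\Phi(+\infty)=\beta_c$. The quantity
$$\Phi''+c\,\Phi'+f(\Phi)=q(\Phi)\big(q'(\Phi)-c\big)+f(\Phi)$$
vanishes where $\Phi\le\theta$. Where $\Phi>\theta$, it equals
$$f(\Phi)\Big(1-\frac{q(\Phi)}{p(\Phi)}\Big)
=(c^*-c)\,\frac{(\Phi-\theta)\,f(\Phi)}{p(\Phi)},$$
which has the sign of $c^*-c$.

If $c>c^*$, then $q$ has a positive lower bound in $[\theta,1)$. So $\Phi$
reaches the value $1$ at a finite point, which we move to $0$ by a
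translation. If $c<c^*$, then $q(1^-)<0$. So $\gamma_c<1$ is a zero of $q$,
the function $\Phi$ is defined in $\R$, and $\Phi(-\infty)=\gamma_c$. Finally,
for each $s\in(\theta,1)$ we have $\min_{[\theta,s]}p>0$, hence $\gamma_c>s$
when $c$ is close to $c^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The functions $L^*$ and $\theta_{\xi,\lambda}$ in part~(b) are those of
Corollary~\ref{threshold}, and $\overline{v_0}>0$ by \eqref{osc}. It remains
to describe $u$. Put $\alpha=\Theta(L)$.

\smallskip
{\it Step 1: uniform convergence.} In case (a), $\alpha=1$ by
Theorem~\ref{per}$(i)$. In case (b)$(ii)$, $\alpha=1$ by \eqref{tri}. In both
cases the conclusion is \eqref{floor}, since $u\le1$.

We are left with case (b)$(i)$, where
$\alpha=\theta_{\xi_L,\|L\|}\in(\overline{v_0},\theta)$. Write
$c^*=c^*(\alpha)$. If $\Phi$ is given by Lemma~\ref{tilt} and
$\psi(t,x)=\Phi(\|x\|-bt+X)$ with $b,X\in\R$, then, for $x\ne0$,
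\begin{equation}\label{radial}
\partial_t\psi-\Delta\psi-f(\psi)
=-\big(\Phi''+c\,\Phi'+f(\Phi)\big)+\Big(c-b-\frac{N-1}{\|x\|}\Big)\Phi'.
\end{equation}

\smallskip
{\it Step 2: upper bound for the speed.} Let $c^*<c<c'$. Take $\Phi$ from
Lemma~\ref{tilt}$(i)$, and $T,R$ from \eqref{tail} with $\e=\beta_c-\alpha$.
By \eqref{radial}, the function $\psi(t,x)=\Phi(\|x\|-ct-R)$ is a
supersolution in the region $\{t>0,\ \|x\|>R+ct\}$. It equals $1$ on the
lateral boundary, and $\psi(0,x)\ge\beta_c\ge u(T,x)$ for $\|x\|\ge R$. Hence
$u(T+t,x)\le\psi(t,x)$ in this region, and
$$\limsup_{t\to+\infty}\ \sup_{\|x\|\ge c't}u(t,x)\le\Phi(+\infty)=\beta_c.$$
As $c\downarrow c^*$, $\beta_c$ tends to $\alpha$. Together with
\eqref{floor}, this gives the second limit of Definition~\ref{def} for every
speed $c'>c^*$.

\smallskip
{\it Step 3: lower bound for the speed.} Let $0\le c'<b<c<c^*$. Take $\Phi$
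from Lemma~\ref{tilt}$(ii)$ and fix $R>(N-1)/(c-b)$. Since $\gamma_c<1$ and
$\beta_c<\alpha$, Assumption~\ref{A1} and \eqref{floor} provide $T>0$ such that
$$u\ge\gamma_c\ \hbox{ in }[T,+\infty)\times\overline{B_R},\qquad
\inf_{\R^N}u(T,\cdot)>\beta_c.$$
Choose $X$ with $\Phi(X)\le\inf_{\R^N}u(T,\cdot)$. The function
$\psi(t,x)=\Phi(\|x\|-bt+X)$ then lies below $u(T+t,x)$ when $t=0$, and also
when $t\ge0$ and $\|x\|\le R$. By \eqref{radial}, it is a subsolution for
$\|x\|>R$. Hence $u(T+t,x)\ge\psi(t,x)$ for all $t\ge0$ and $x\in\R^N$, and
$$\liminf_{t\to+\infty}\ \inf_{\|x\|\le c't}u(t,x)\ge\Phi(-\infty)=\gamma_c.$$
As $c\uparrow c^*$, $\gamma_c$ tends to $1$. This gives the first limit of
Definition~\ref{def} for every speed $c'\in[0,c^*)$, and Theorem~\ref{main}
follows.\qed

\end{document}
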